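\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{question}{Question}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\Pp}{P_{\mathrm{p}}}
\newcommand{\Qc}{Q_{\mathrm{c}}}
\newcommand{\Qp}{Q_{\mathrm{p}}}
\DeclareMathOperator{\lead}{lead}

\title{Laplacian Perfect State Transfer in Weighted Trees}
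\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a network of qubits with Heisenberg couplings and no external field, a single excitation evolves according to the Laplacian of a weighted graph. We ask whether positive coupling constants can be chosen so that a tree carries a state over a long distance with fidelity $1$. This is known to be impossible if the couplings are all equal, and also between the ends of a path, whatever the couplings.

We prove that for every even $d\geq 2$ there is a weighted tree with Laplacian perfect state transfer between two leaves at distance $d$. The same construction gives fractional revival with any prescribed root of unity as its relative phase. The weights we obtain are algebraic numbers. We also give two examples on eight vertices with integer weights.
\end{abstract}

\section{Introduction}

Let $X$ be a tree with a positive real weight on each edge. Its \textit{Laplacian} $L=L(X)$ is the symmetric matrix with zero row sums whose $(a,b)$-entry, for $a\neq b$, is minus the weight of the edge $ab$, or zero if there is no such edge. Suppose that qubits placed at the vertices interact through Heisenberg couplings proportional to the weights. Up to a phase and a choice of units, a single excitation then evolves by
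\[U(t)=\exp(\ii tL).\]
Write $\ee_u$ for the standard basis vector of a vertex $u$. There is \textit{Laplacian perfect state transfer} between distinct vertices $u$ and $v$ if $U(t)\ee_u$ is a multiple of $\ee_v$ for some $t>0$. There is \textit{fractional revival} if $U(t)\ee_u$ is a combination of $\ee_u$ and $\ee_v$ in which the coefficient of $\ee_v$ is not zero.

When the adjacency matrix is used in place of $L$, weights make a great difference. Unweighted trees on more than three vertices have no perfect state transfer (Coutinho, Juliano and Spier~\cite{CJS}), yet weighted paths have it at every distance (Christandl et al.~\cite{CDEL}). For the Laplacian, the known results on exact transfer in trees are negative. Coutinho and Liu~\cite{CL} ruled it out in unweighted trees on more than two vertices, and Chan et al.~\cite{Chan} ruled out fractional revival in unweighted trees on more than three. Kirkland et al.~\cite{KMPPZ} proved that no weighted path on at least three vertices has Laplacian perfect state transfer between its ends, and extended this to certain mirror-symmetric weighted trees. Positive results concern weaker notions, such as pretty good state transfer (Banchi et al.~\cite{Banchi}) and peak state transfer (Osborne and Houck~\cite{OH}). This leaves open whether weighted trees can achieve Laplacian perfect state transfer over long distances. We have not found even one example on more than two vertices in the literature.

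Our main result, Theorem~\ref{thm:main}, is that they can. For every even $d\geq2$ and every root of unity $\omega$, we construct a weighted tree with two leaves $u$ and $v$ at distance $d$ such that, for some $t>0$,
\[U(t)\ee_u=\frac{1+\omega}{2}\,\ee_u+\frac{1-\omega}{2}\,\ee_v .\]
The case $\omega=-1$ is perfect state transfer. Only the three middle vertices of the path from $u$ to $v$ can have degree greater than two.

The obstructions in \cite{CL} and \cite{KMPPZ} are arithmetic. Transfer requires certain eigenvalues to be even and others to be odd, in a suitable unit, and the Matrix-Tree Theorem shows that this cannot happen in the trees considered there. We use the same theorem constructively. We show that attaching \emph{all} the weighted paths with a prescribed spectrum to one vertex has an effect given by a simple formula with integer coefficients. We then show that such collections of paths suffice to make the eigenvalues seen from a vertex rational, and to put them in a prescribed congruence class. Two applications of this fact give the theorem.

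The trees produced are very large, their weights are algebraic but need not be rational, and the method does not reach odd distances. The last section contains two small examples and the questions that remain.

\section{Branches and Laplacian Perfect State Transfer}

We write $\jj$ for an all-ones vector, and we put
\[\xi_x=\frac{x}{z+x}.\]
A rational number $\lambda$ satisfies $\lambda\equiv a\pmod m$ if the denominator of $(\lambda-a)/m$ is coprime to $m$.

A \textit{branch} $B$ is a weighted tree together with a vertex $b$, its \textit{top}, and a number $w>0$, its \textit{stem weight}. To \textit{attach} $B$ to a vertex is to join $b$ to that vertex by an edge of weight $w$. The matrix $L_B=L(B)+w\,\ee_b\ee_b^T$ is positive definite, and $L_B\jj=w\,\ee_b$. For a finite family $\cB$ of branches, with repetitions allowed, let $L_\cB$ be the direct sum of these matrices, and let $E_\theta$ be its spectral projections. The \textit{mass function} of $\cB$ is
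\[C_\cB(z)=\jj^TL_\cB(zI+L_\cB)^{-1}\jj=\sum_\theta \|E_\theta\jj\|^2\,\xi_\theta .\]
It is additive over unions of families. Multiplying all weights by $\sigma$ replaces each $\xi_\theta$ by $\xi_{\sigma\theta}$.

The \textit{support} of $\cB$ is the set of $\theta$ with $E_\theta\jj\neq0$. The vectors $E_\theta\jj$ span the smallest $L_\cB$-invariant subspace containing $L_\cB\jj$, which we denote by $\cK(\cB)$. Hence
\begin{equation}\label{eq:disjoint}
\cK(\cB\cup\cF)=\cK(\cB)\oplus\cK(\cF)\quad\text{if $\cB$ and $\cF$ have disjoint supports.}
\end{equation}
A vertex $u$ is \textit{visible} in $\cB$ if $\ee_u\in\cK(\cB)$.

The next lemma is a standard Schur complement calculation; see \cite{OH,Salez} for unweighted versions.

\begin{lem}\label{lem:schur}
Attach a family $\cB$ to a new vertex $o$, and let $L$ be the Laplacian of the resulting tree. For $w\geq0$, put $L_w=L+w\,\ee_o\ee_o^T$.
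\begin{enumerate}[(i)]
\item We have $\det(zI+L_w)=\big(w+z(1+C_\cB)\big)\det(zI+L_\cB)$.
\item The smallest $L_w$-invariant subspace containing $\ee_o$ is $\langle\ee_o\rangle\oplus\cK(\cB)$. The eigenvalues of $L_w$ on it are the negatives of the zeros of $w+z(1+C_\cB)$.
\item If $w>0$, the branch with top $o$ and stem weight $w$ has mass function $w(1+C_\cB)/\big(w+z(1+C_\cB)\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
With $\yy=L_\cB\jj$, we have
\[L_w=\begin{pmatrix}w+\jj^T\yy&-\yy^T\\-\yy&L_\cB\end{pmatrix}
\quad\text{and}\quad
\jj^T\yy-\yy^T(zI+L_\cB)^{-1}\yy=zC_\cB .\]
This gives (i), and shows that the $(o,o)$-entry of $(zI+L_w)^{-1}$ is the reciprocal of $w+z(1+C_\cB)$. The poles of this entry and the block form of $L_w$ give (ii). For (iii), apply the second identity to the new branch, for which $\yy=w\,\ee_o$.
\end{proof}

We can now say what we have to construct. For $m=2$, the conditions below correspond to the parity conditions in \cite[Theorem 2.1]{CL}.

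\begin{thm}\label{thm:criterion}
Let $m\geq2$. Let $B$ be a branch with a visible vertex, and let $\cF$ be a family whose support is disjoint from that of $B$. Form $X$ by attaching $\cF$ and two copies of $B$ to a new vertex $o$, and let $u$ and $v$ be the two copies of the visible vertex. Suppose that
\begin{enumerate}[(i)]
\item every $\theta$ in the support of $B$ satisfies $\theta\equiv1\pmod m$, and
\item every zero $-\lambda$ of $1+2C_B+C_\cF$ satisfies $\lambda\equiv0\pmod m$.
\end{enumerate}
Then for each $m$-th root of unity $\omega$ there is a $t>0$ with
\[U(t)\ee_u=\tfrac12(1+\omega)\,\ee_u+\tfrac12(1-\omega)\,\ee_v.\]
\end{thm}
\begin{proof}
On vectors of the form $(\xx,-\xx)$ on the two copies of $B$ and zero elsewhere, $L$ acts as $L_B$ acts on $\xx$. So $\ee_u-\ee_v$ is a sum of eigenvectors whose eigenvalues lie in the support of $B$.

The space $\cK$ of the two copies consists of the vectors $(\xx,\xx)$ with $\xx\in\cK(B)$, so it contains $\ee_u+\ee_v$. By \eqref{eq:disjoint} and Lemma~\ref{lem:schur}(ii), this vector is a sum of eigenvectors whose eigenvalues are $0$ or the numbers $\lambda$ in (ii).

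Choose a positive common denominator $q\equiv1\pmod m$ for all these eigenvalues, and write $\omega=\exp(2\pi\ii k/m)$ with $k\geq1$. At $t=2\pi kq/m$, the matrix $U(t)$ fixes $\ee_u+\ee_v$ and multiplies $\ee_u-\ee_v$ by $\omega$.
\end{proof}

\section{Paths with a Prescribed Spectrum}

We need the following form of a classical result (see Chaiken~\cite{Chaiken}).

\begin{thm}[Matrix-Tree Theorem for forests]\label{thm:forest}
For a weighted graph, $\det(zI+L)$ is the sum over all spanning forests $F$ of the product of the edge weights of $F$, multiplied by a factor $z|K|$ for each component $K$ of $F$. If the row and column of a vertex $o$ are deleted, the same formula holds with the factor of the component containing $o$ omitted.
\end{thm}

A finite set of positive numbers is \textit{$\eta$-separated} if $x/x'<\eta$ for any two of its elements with $x<x'$. We write $\sigma_k(S)$ for the $k$-th elementary symmetric function of $S$.

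Prescribing the spectrum of a weighted path is a multiplicative inverse eigenvalue problem. The finiteness of the set of solutions, and the number $s!$ below, go back to Friedland~\cite{Friedland}. What we need is the sum over all the solutions.

\begin{thm}\label{thm:trace}
For each $r$ there is an $\eta_r\in(0,1)$ with the following property. If $S$ is an $\eta_r$-separated set of size $s$, where $1\leq s\leq r$, then some family of $s!$ weighted paths has mass function
\[\Gamma_S=\sum_{\emptyset\neq J\subseteq S}|J|!\,(s-|J|)!\prod_{x\in J}\xi_x .\]
\end{thm}
\begin{proof}
Consider the path on $0,1,\dots,s$ whose $i$-th edge joins $i-1$ to $i$ and has weight $w_i$. We regard it as a branch $B$ attached to the vertex $0$. For a set $I$ of edges, put $w^I=\prod_{i\in I}w_i$. In the spanning forest with edge set $I$, let $\rho_I+1$ be the size of the component of $0$, and let $D_I$ be the product of the sizes of the other components. By Theorem~\ref{thm:forest} and Lemma~\ref{lem:schur}(i),
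\begin{equation}\label{eq:forest}
\begin{aligned}
\det(zI+L_B)&=\sum_I D_Iw^Iz^{s-|I|},\\
C_B\det(zI+L_B)&=\sum_I \rho_ID_Iw^Iz^{s-|I|}.
\end{aligned}
\end{equation}
Put $f_k=\sum_{|I|=k}D_Iw^I$. The spectrum of $L_B$ is $S$ exactly when $f_k=\sigma_k(S)$ for $k=1,\dots,s$.

If $w\in\C^s$ has exactly $k\geq1$ non-zero coordinates, then $f_k(w)\neq0$. So the forms $f_1,\dots,f_s$, of degrees $1,\dots,s$, have no non-trivial common zero. It follows that $\C[w]$ is a graded free module of rank $s!$ over $\C[f_1,\dots,f_s]$ (see \cite[Section 3]{Stanley}). Hence each system $f_1=\varepsilon_1,\dots,f_s=\varepsilon_s$ has $s!$ solutions, counted with multiplicity. The sum of $D_Iw^I$ over them is the trace of multiplication by $D_Iw^I$. It is therefore a polynomial in $\varepsilon$, homogeneous of degree $k=|I|$ when $\varepsilon_i$ is given degree $i$.

If $\varepsilon_k=\dots=\varepsilon_s=0$, every solution has fewer than $k$ non-zero coordinates, so this polynomial vanishes. By homogeneity, it equals $\alpha_I\varepsilon_k$ for a constant $\alpha_I$.

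Now let $S=\{x_1>\dots>x_s\}$ and $t_i=x_{i+1}/x_i$. Given a permutation $\pi$, substitute $w_{\pi(i)}=x_iy_i$, and divide the equation $f_k=\sigma_k(S)$ by $x_1\cdots x_k$. We get polynomial equations in $y$ and $t$, which at $t=0$ read
\[D_{\{\pi(1),\dots,\pi(k)\}}\,y_1\cdots y_k=1\qquad(k=1,\dots,s).\]
These have a positive solution with non-singular Jacobian. By the implicit function theorem, for small $t$ there is a positive solution $w$ with $w_{\pi(1)}>\dots>w_{\pi(s)}$. We thus have $s!$ distinct positive solutions, and there are no others. Choose $\eta_r$ so that this holds for all $s\leq r$.

As $t\to0$, the ratio $D_Iw^I/\sigma_k(S)$ tends to $1$ if $I=\{\pi(1),\dots,\pi(k)\}$, and to $0$ for every other $I$ of size $k$. So $\alpha_I=k!(s-k)!$. Also
\[k!(s-k)!\sum_{|I|=k}\rho_I=k!(s-k)!\sum_{j=1}^k\binom{s-j}{k-j}=\sum_{j=1}^k j!(s-j)!\binom kj .\]
Finally, we have
\begin{equation}\label{eq:binom}
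\prod_{x\in S}(z+x)\sum_{J\subseteq S,\ |J|=j}\ \prod_{x\in J}\xi_x=\sum_k\binom kj\sigma_k(S)z^{s-k}.
\end{equation}
Summing the second line of \eqref{eq:forest} over the $s!$ solutions now gives the result.
\end{proof}

In particular, $\Gamma_{\{x\}}=\xi_x$ and $\Gamma_{\{x,x'\}}=\xi_x+\xi_{x'}+2\xi_x\xi_{x'}$.

We will apply the theorem to the roots of a polynomial that comes with a factorization. Let $Q=Q_1\cdots Q_p$ have degree $r$, where $Q_s=\sum_{i=0}^{r_s}q_{s,i}z^{r_s-i}$. A \textit{type} is a non-zero vector $\bi=(i_1,\dots,i_p)$ with $0\leq i_s\leq r_s$, and $|\bi|$ is the sum of its entries. Define
\[g_\bi=Q\sum_S\Gamma_S ,\]
where $S$ runs over the sets formed by the negatives of $i_s$ roots of $Q_s$, for each $s$.

\begin{lem}\label{lem:types}
The polynomials $g_\bi$ are integer linear combinations of the monomials
\[z^{r-|\bk|}\,q_{1,k_1}\cdots q_{p,k_p}\qquad(\bk\text{ a type}).\]
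The matrix of coefficients depends only on $r_1,\dots,r_p$, and is invertible over $\Q$.
\end{lem}
\begin{proof}
Let $E_\bi$ be the sum of $\prod_{x\in S}\xi_x$ over the same sets $S$. By the formula for $\Gamma_S$, the function $g_\bi/Q$ is a combination of the $E_{\bi'}$ with $\bi'\leq\bi$, with positive integer coefficients. By \eqref{eq:binom}, $QE_{\bi'}$ is the sum over $\bk\geq\bi'$ of the monomial of $\bk$ times $\prod_s\binom{k_s}{i'_s}$. Both transition matrices are triangular with non-zero diagonal.
\end{proof}

We use these universal expressions to define $g_\bi$ when the $q_{s,i}$ depend on a parameter, even at values where some $q_{s,0}$ vanish. Taking unions of the families in Theorem~\ref{thm:trace}, we obtain the following.

\begin{cor}\label{cor:realize}
Suppose that the negatives of the roots of $Q$ form an $\eta_r$-separated set of size $r$. If the $K_\bi$ are non-negative integers, then $\sum_\bi K_\bi g_\bi/Q$ is the mass function of a family of branches.
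\end{cor}

\section{A One-Parameter Family of Spectra}

This section and the next are devoted to the following theorem.

\begin{thm}\label{thm:completion}
Let $m\geq2$ and $\delta\in\{0,1\}$. Let $\cB$ be a non-empty family with $C_\cB\in\Q(z)$ and with support contained in $\Q$. Then there are a rational $w>0$ and a family $\cF$, with $C_\cF\in\Q(z)$ and with support disjoint from that of $\cB$, such that every zero $-\lambda$ of
\[1+C_\cB+C_\cF+\frac{\delta w}{z}\]
satisfies $\lambda\equiv\delta\pmod m$.
\end{thm}

We will write down a candidate for this function, depending on a parameter $N$, whose zeros are rational by construction. We then show that the corresponding $C_\cF$ equals $\sum K_\bi g_\bi/Q$, where each $K_\bi$ is a quadratic polynomial in $N$. The behaviour at $N=\infty$ will make the $K_\bi$ positive, and the behaviour at $N=0$ will make them integers.

The first step removes the denominators of $C_\cB$.

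\begin{lem}\label{lem:clear}
In proving Theorem~\ref{thm:completion}, we may assume that $C_\cB$ is an integer linear combination of functions $\xi_\theta$ and $2\xi_\theta\xi_{\theta'}$, with $\theta\neq\theta'$ in the support of $\cB$.
\end{lem}
\begin{proof}
Write $C_\cB=\sum n_\theta\xi_\theta$, and choose an integer $k\geq2$ such that every $kn_\theta$ is an even integer. Let $\sigma\equiv1\pmod k$ be an integer greater than every ratio of two elements of the support. Add $k-1$ copies of $\cB$ with all weights multiplied by $\sigma$; these will count as part of $\cF$. The new mass function is
\[\sum n_\theta(\xi_\theta-\xi_{\sigma\theta})+\sum kn_\theta\,\xi_{\sigma\theta},\]
and $\xi_\theta-\xi_{\sigma\theta}=(\sigma-1)(\xi_\theta\xi_{\sigma\theta}-\xi_\theta)$.
\end{proof}

We make this assumption from now on, and write
\[C=C_\cB=\sum_{j=1}^hn_j\xi_{\theta_j},\qquad \Theta=\prod_{j=1}^h(z+\theta_j),\qquad e=(h+1)(h+3),\]
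where the $\theta_j$ are distinct and the $n_j$ are positive. The polynomial $Q$ will be the product of the following list of factors:
\[
\begin{array}{ll}
A_0,\dots,A_h&\text{of degree }1,\\
Z,\ G_1,\dots,G_e&\text{of degree }h+3,\\
Y&\text{of degree }h+4.
\end{array}
\]
Let $r$ be its degree. The polynomials $g_\bi$ always refer to this factorization. We first choose the limits of the factors as $N\to\infty$.

\begin{lem}\label{lem:limit}
There are monic polynomials $A_j^\infty=z+x_j^\infty$, $G_s^\infty$ and $Y$ in $\Q[z]$, of the degrees above, and non-empty open intervals for parameters
\[\mu_1,\dots,\mu_{r+\delta-1}>\max_j\theta_j\quad\text{and}\quad\kappa_1,\dots,\kappa_h\neq0,\]
with the following property. For any rational values of the parameters in these intervals, there is a monic $Z^\infty\in\Q[z]$ of degree $h+3$ such that, if $Q^\infty$ is the product of all the factors and
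\[\Psi=\frac{\prod_i(z+\mu_i)}{z^\delta Q^\infty},\qquad w_0=\frac{\prod_i\mu_i}{Q^\infty(0)},\]
then:
\begin{enumerate}[(i)]
\item the negatives of the roots of $Q^\infty$ form an $\eta_r$-separated set of size $r$, and all exceed $\max_j\theta_j$;
\item $\kappa_j\Psi(-\theta_j)=n_j\theta_j$ for $j=1,\dots,h$;
\item $\Psi=\delta w_0/z+\sum_\bi K^{(2)}_\bi g^\infty_\bi/Q^\infty$, with all $K^{(2)}_\bi$ positive and rational.
\end{enumerate}
Here $g_\bi^\infty$ is formed from the factors of $Q^\infty$.
\end{lem}
\begin{proof}
Distribute an $\eta_r$-separated set of $r$ rationals among the factors, as the negatives of their roots. Denote this provisional choice of $Z^\infty$ by $Z^*$, and the resulting polynomials by $Q^*$ and $g_\bi^*$. By Corollary~\ref{cor:realize}, the function $\delta/z+\sum_\bi g^*_\bi/Q^*$ has positive residues. It has a pole at every root of $Q^*$, because it includes the types with $|\bi|=1$. It therefore has $r+\delta-1$ zeros $-\mu_i^*$, one between each two consecutive poles.

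After rescaling $z$ by a rational factor, we may assume that the $\mu_i^*$ and the negatives of the roots of $Q^*$ exceed $\max_j\theta_j$. The function $\Psi^*=\prod_i(z+\mu_i^*)/(z^\delta Q^*)$ is a positive multiple of the rescaled function, so it has an expansion as in (iii) with positive real coefficients. Put $\kappa_j^*=n_j\theta_j/\Psi^*(-\theta_j)$.

Now let $(\mu,\kappa)$ be rational and close to $(\mu^*,\kappa^*)$. Condition (ii) prescribes rational values for $Z^\infty(-\theta_j)$ that are close to $Z^*(-\theta_j)$. We obtain $Z^\infty$ by adding to $Z^*$ a small polynomial of degree less than $h$, and (i) persists.

The factors of $Q^*$ have positive coefficients, so by Lemma~\ref{lem:types} the $g_\bi^*$ span the polynomials of degree less than $r$. Hence (iii) is a small perturbation of a surjective linear system with a positive solution. It still has a positive solution, and it has a rational one because the system is rational.
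\end{proof}

Next we choose the zeros. For $\lambda\in\Q(N)$, write $\lambda=\lambda'/\lambda''$ in lowest terms with $\lambda''$ monic, and put
\[[\lambda]=\lambda''z+\lambda'\in\Q[N,z].\]
Set $\theta_0=\infty$ and $T=N(N+1)$. For non-zero rationals $\alpha_j$, define the M\"obius functions
\[x_0=x_0^\infty+\frac{\alpha_0}{N},\qquad x_j=\frac{x_j^\infty N+\theta_j\alpha_j}{N+\alpha_j}\quad(1\leq j\leq h),\]
and let $A_j=[x_j]$. Thus $x_j(0)=\theta_j$ and $x_j(\infty)=x_j^\infty$.

For $y\in\{0,\theta_0,\dots,\theta_h\}\setminus\{\theta_j\}$, let $N_{j,y}$ be the solution of $x_j(N)=y$. It is a non-zero rational multiple of $\alpha_j$. We fix the $\alpha_j$ so that these $(h+1)^2$ numbers are distinct and different from $-1$.

\begin{lem}\label{lem:zeros}
There are $r+h+\delta$ functions in $\Q(N)$, each congruent to $\delta$ modulo $m$ at $N=0$, of the following kinds.
\begin{enumerate}[(a)]
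\item For each pair $(j,y)$ as above, a M\"obius function $\lambda_{j,y}$ with $\lambda_{j,y}(N_{j,y})=y$. When $y=0$, the difference $1/\lambda_{j,0}-1/x_j$ is constant.
\item For $j=1,\dots,h$, a function $\nu_j=\theta_j+\kappa_j/\big((N-a)(N-a')\big)$, with $a$ and $a'$ depending on $j$.
\item One monic quadratic polynomial.
\item For $s=1,\dots,e$, a function $\pi_s=\mu(N-c_s)/(N-a_s)$, with $\mu$ depending on $s$.
\item Constants.
\end{enumerate}
The functions of kinds (a), (b) and (c) have, in total, $e-2$ finite poles $a_1,\dots,a_{e-2}$ and $e$ zeros $c_1,\dots,c_e$, all simple. We have $a_{e-1}=-1$, and the $2e$ numbers $a_s$ and $c_s$ are rational, distinct and non-zero. The values at $N=\infty$ of the functions of kinds (a), (d) and (e) are numbers $\mu_1,\dots,\mu_{r+\delta-1}$ which, with the $\kappa_j$, lie in the intervals of Lemma~\ref{lem:limit}.
\end{lem}
\begin{proof}
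We use weak approximation. Given a non-empty open subset of $\R^n$, and one of $\Q_p^n$ for each prime $p\mid m$, there is a rational point in all of them, and it can be chosen outside any proper algebraic subset.

We choose the functions one at a time, each from a family with rational parameters. The requirement on $\mu_i$ or $\kappa_j$ is a non-empty open real condition. The congruence at $N=0$ is an open $p$-adic condition. It is non-empty because, in each family, the value at $0$ takes all but finitely many values. It remains to list the families, and to check that new zeros and poles can avoid any finite set.

In (a) with $y\neq0$, the parameters are the values at $\infty$ and at $0$. The zero of the function varies with these parameters, and so does its pole, except for the prescribed pole when $y=\infty$. In (a) with $y=0$, the parameter is the constant $1/\lambda_{j,0}-1/x_j$. The zero is $N_{j,0}$, and the pole varies with the parameter. The prescribed zeros and poles are distinct by the choice of the $\alpha_j$, and we keep the others away from them.

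In (b), take parameters $a,a',c$, put $c'=a+a'-c$, and let
\[\nu_j=\theta_j\frac{(N-c)(N-c')}{(N-a)(N-a')}.\]
Then $\kappa_j=\theta_j(c-a)(a'-c)$ and $\nu_j(0)=\theta_j+\theta_j(c/a-1)(1-c/a')$. In (c), the parameters are the two roots.

So far we have $(h+1)^2+2h=e-2$ finite poles and $e$ zeros, and we have avoided $0$ and $-1$. Put $a_{e-1}=-1$, and let $a_e$ be any further non-zero rational. In (d) the parameter is $\mu$, and in (e) it is the constant. Since $(h+1)^2+e\leq r-1$, there are enough of the $\mu_i$ for (a) and (d), and we use the rest in (e).
\end{proof}

The parameters $\mu_i$ and $\kappa_j$ are now fixed, and Lemma~\ref{lem:limit} gives $Z^\infty$. Let $\Pc$, the \textit{core}, be the product of $[\lambda]$ over the functions of kinds (a), (b) and (c). Let $\Pp$, the \textit{padding}, be the product over the others, and put $P=\Pc\Pp$. Both $\Pc$ and $\Pp$ have degree $e$ in $N$, and the coefficient of $N^{2e}$ in $P$ is $\Theta\prod_i(z+\mu_i)$.

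We write $\lead$ for the leading coefficient with respect to $z$. Let us call a polynomial in $\Q[N,z]$ \textit{reduced at the top} if its two highest coefficients in $z$ are coprime in $\Q[N]$, and \textit{reduced at the bottom} if its two lowest coefficients are.

\begin{lem}\label{lem:poles}
There are $Z,G_1,\dots,G_e\in\Q[N,z]$, of degree $h+3$ in $z$, with the following properties. In $N$, the polynomial $Z$ has degree $e-h-1$ and leading coefficient $Z^\infty$, and $G_s$ has degree $1$ and leading coefficient $G_s^\infty$. If
\[\Qc=ZA_0\cdots A_h,\qquad \Qp=YG_1\cdots G_e,\qquad Q=\Qc\Qp,\]
then:
\begin{enumerate}[(i)]
\item $\lead\Qc=T\lead\Pc$ and $\lead G_s=N-a_s$, so $\lead\Qp=\lead\Pp$;
\item $\Pc\equiv\beta_{\mathrm c}\Qc$ and $\Pp\equiv\beta_{\mathrm p}\Qp\pmod{z^2}$, where $\beta_{\mathrm c},\beta_{\mathrm p}\in\Q[z]$ have non-zero constant terms;
\item $TP/Q$, evaluated at $z=-\theta_j$, is independent of $N$ for $j=1,\dots,h$;
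\item $\Qc$ and each $G_s$ are reduced at the top and at the bottom, and the constant term of $G_s$ is a non-zero rational multiple of $N-c_s$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with an interpolation remark. Let $V\in\Q[z]$ be monic of degree $h+3$, and let $f\in\Q[N]$ be monic of degree $k\geq1$. Let $\Omega$ be a polynomial in $N$ of degree $k$ over the ring $\Q[z]/(z^2\Theta)$, whose leading coefficient is the class of $V$. Reducing $\Omega-fV-z^{h+2}$ modulo $z^2\Theta$ gives a polynomial $R$ with $\deg_zR<h+2$ and $\deg_NR<k$. Then
\[fV+z^{h+2}+R\]
represents $\Omega$. It has leading coefficient $f$ in $z$ and $V$ in $N$, and it is reduced at the top.

To define $G_s$, apply the remark with $V=G_s^\infty$, $f=N-a_s$ and
\[\Omega=G_s^\infty\,[\pi_s]\big/\big(z+\pi_s(\infty)\big).\]
Modulo $z^2\Theta$, the polynomial $G_s$ is then $[\pi_s]$ times a unit independent of $N$. This gives all the assertions about $G_s$ and $\Qp$. It also shows that $\Pp/\Qp$ is independent of $N$ at each $z=-\theta_j$.

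To define $Z$, put $A=A_0\cdots A_h$ and consider the quotients
\[f=\frac{T\lead\Pc}{\lead A},\qquad \frac{T\Pc}{A}\bigg|_{z=-\theta_i}\quad(1\leq i\leq h),\qquad \frac{\Pc}{A}\bmod z^2 .\]
We claim that each is a polynomial in $N$ of degree $e-h-1$ with invertible leading coefficient.

For the first, $\lead A_0=N$ divides $T$, and $\lead A_j=\lead[\lambda_{j,\infty}]$ for $j\geq1$. For the second, evaluate at $z=-\theta_i$. There $A_i$ is a multiple of $N$, and for $j\neq i$ the factor $A_j$ is proportional to $[\lambda_{j,\theta_i}]$. Also $\Pc$ has degree exactly $e-2$ there, since $[\nu_i]$ becomes the constant $\kappa_i$ and every other factor keeps its degree. For the third, $[\lambda_{j,0}]$ and $A_j$ have proportional constant terms. So modulo $z^2$ their quotient is a non-zero constant times $1+z(1/\lambda_{j,0}-1/x_j)$, which is independent of $N$. This proves the claim.

By the Chinese remainder theorem, the last two kinds of quotient define a polynomial in $N$ over $\Q[z]/(z^2\Theta)$. Multiply it by the unit of this ring that makes its leading coefficient the class of $Z^\infty$, and call the result $\Omega$. The remark, with $V=Z^\infty$, now defines $Z$, and (i), (ii) and (iii) follow.

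The factors of $\Qc$ are reduced at the top, and their leading coefficients are pairwise coprime because $T\lead\Pc$ is square-free. So $\Qc$ is reduced at the top. Finally, the constant term of $\Pc$ vanishes only at the $c_s$. At $N=c_s$, exactly one factor of $\Pc$ vanishes at $z=0$, and it is a non-zero multiple of $z$. By (ii), $\Qc$ is reduced at the bottom.
\end{proof}

\section{Realizing the Spectra by Trees}

We keep the notation of the previous section, and put
\[\ell=\prod_{s=1}^{e-1}(N-a_s),\qquad\gamma=\prod_{s=1}^e(N-c_s).\]
By Lemma~\ref{lem:poles}, we have $\lead\Qc=N\ell$ and $\lead\Qp=(N-a_e)\ell$. The constant terms of $\Pc$, $\Pp$, $\Qc$ and $\Qp$ are non-zero rational multiples of $\gamma$.

Call a polynomial $R=\sum_{k=1}^rR_kz^{r-k}$, with $R_k\in\Q[N]$, \textit{admissible} if
\[\ell\mid R_1,\qquad\gamma\mid R_{r-1},\qquad\gamma^2\mid R_r .\]

\begin{lem}\label{lem:span}
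The $\Q$-span of the $g_\bi$ is the space of admissible polynomials of degree at most $2e$ in $N$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:types}, we may replace the $g_\bi$ by the monomials listed there. These have degree at most $2e$ in $N$. A monomial with $|\bk|=1$ contains $\lead\Qc$ or $\lead\Qp$. One with $|\bk|=r-1$ contains the constant term of $\Qc$ or that of $\Qp$, and the one with $|\bk|=r$ is the product of both. So the monomials are admissible.

For the converse, let $\cP_k$ be the space of polynomials in $N$ of degree at most $k$. For a list of factors, let $W_k$ be the span of the products $\prod_s q_{s,k_s}$ with $\sum_s k_s=k$. Suppose that the product $Q'$ of the list has degree $r'$ in $z$ and degree $n$ in $N$. Call the list \textit{full} if $W_k=\cP_n$ for $0<k<r'$.

Adjoin to a full list a factor $\sum_{i=0}^\rho u_iz^{\rho-i}$ with $\rho<r'$. Suppose that it is reduced at both ends, that its degree in $N$ is $n'\leq n+1$, and that $\deg u_0=\deg u_\rho=n'$. Division with remainder gives
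\[u_0\cP_n+u_1\cP_n=\cP_{n+n'}=u_\rho\cP_n+u_{\rho-1}\cP_n .\]
Use the first equality when $2\leq k\leq r'-1$, and the second when $\rho+1\leq k\leq r'+\rho-2$. We find that the new list satisfies
\begin{equation}\label{eq:middle}
W_k=\cP_{n+n'}\qquad(2\leq k\leq r'+\rho-2).
\end{equation}
At the two remaining positions, we have
\begin{equation}\label{eq:ends}
W_1\supseteq u_0\cP_n+\Q\,u_1\lead Q',\qquad W_{r'+\rho-1}\supseteq u_\rho\cP_n+\Q\,u_{\rho-1}Q'|_{z=0}.
\end{equation}

The list consisting of $Y$ alone is full. Adjoin $G_1,\dots,G_e$ in turn. When $G_s$ is adjoined, $u_0=N-a_s$, and $u_1\lead Q'$ does not vanish at $a_s$, since the $a_s$ are distinct. So $W_1=\cP_{n+1}$. The same argument with $c_s$ applies at the other end. Hence the list stays full.

Finally adjoin $\Qc$, for which $n=n'=e$. Treating it as a single factor can only make the spaces $W_k$ smaller. By \eqref{eq:middle}, we have $W_k=\cP_{2e}$ for $2\leq k\leq r-2$. By \eqref{eq:ends}, we have $W_{r-1}\supseteq\gamma\cP_e$ and
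\[W_1\supseteq\ell\,\big(N\cP_e+\Q\,u_1(N-a_e)\big)=\ell\,\cP_{e+1},\]
because $u_1(N-a_e)$ does not vanish at $N=0$. Since also $W_r=\Q\gamma^2$, the lemma follows.
\end{proof}

Our candidate for the function in Theorem~\ref{thm:completion} is
\[\Phi=\frac{TP}{z^\delta\Theta Q},\qquad\text{with}\quad w=w_0T.\]
The part of it that has to come from $\cF$ is $H/Q$, where
\[H=\Big(\Phi-1-C-\frac{\delta w}{z}\Big)Q .\]

\begin{lem}\label{lem:H}
The function $H$ is an admissible polynomial of degree at most $2e+2$ in $N$. The coefficient of $N^{2e+2}$ in $H$ is $\sum_\bi K_\bi^{(2)}g_\bi^\infty$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:poles}(iii), the residue of $\Phi$ at $-\theta_j$ is independent of $N$. Comparing leading coefficients in $N$, we find that it equals $\kappa_j\Psi(-\theta_j)=n_j\theta_j$, which is the residue of $C$. Likewise $P/Q$ is independent of $N$ at $z=0$, where it equals $w_0\Theta(0)$. So if $\delta=1$, the residue of $\Phi$ at $0$ is $w$. Therefore
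\begin{equation}\label{eq:H}
z^\delta\Theta H=TP-\big(z^\delta\Theta(1+C)+\delta w\Theta\big)Q
\end{equation}
is divisible by $z^\delta\Theta$, and $H\in\Q[N,z]$. Its degree in $z$ is less than $r$, by Lemma~\ref{lem:poles}(i). Its degree in $N$ is at most $2e+2$, and the coefficient of $N^{2e+2}$ is $(\Psi-\delta w_0/z)Q^\infty$. This is as stated, by Lemma~\ref{lem:limit}(iii).

Modulo $\ell$, the leading coefficients of $T\Pc$, $\Pp$, $\Qc$ and $\Qp$ all vanish. So the degrees in $z$ of $TP$ and of $Q$ each drop by at least two. By \eqref{eq:H}, $\ell$ divides the coefficient of $z^{r-1}$ in $H$.

For the two lowest coefficients, write $\Pc=\beta_{\mathrm c}\Qc+z^2R_{\mathrm c}$ and $\Pp=\beta_{\mathrm p}\Qp+z^2R_{\mathrm p}$, and put $\beta=\beta_{\mathrm c}\beta_{\mathrm p}$. Then
\[P=\beta Q+z^2R,\qquad\text{where}\quad R=\beta_{\mathrm c}\Qc R_{\mathrm p}+R_{\mathrm c}\Pp .\]
Hence
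\[H=\Big(\frac{T\beta}{z^\delta\Theta}-\frac{\delta w}{z}-1-C\Big)Q+\frac{z^{2-\delta}\,TR}{\Theta}.\]
Since $\beta(0)=w_0\Theta(0)$, the expression in parentheses is a power series in $z$ over $\Q[N]$. So the constant term of $H$ is a multiple of that of $Q$, and is divisible by $\gamma^2$. Modulo $\gamma$, the polynomial $Q$ is divisible by $z^2$ and $R$ is divisible by $z$. Thus $H$ is divisible by $z^2$ modulo $\gamma$, and $H$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
At $N=0$ we have $T=w=0$, and so
\[H=-(1+C)Q,\qquad A_0=\alpha_0,\qquad A_j=\alpha_j(z+\theta_j)\quad(j\geq1).\]
Consider the polynomials $g_\bi$ at $N=0$. The type that selects only $A_0$ gives $Q$. For distinct $i,j\geq1$, the type that selects only $A_j$ gives $\xi_{\theta_j}Q$, and the type that selects $A_i$ and $A_j$ gives $(\xi_{\theta_i}+\xi_{\theta_j}+2\xi_{\theta_i}\xi_{\theta_j})Q$. By Lemma~\ref{lem:clear}, there are therefore \emph{integers} $K^{(0)}_\bi$ such that $H=\sum_\bi K_\bi^{(0)}g_\bi$ at $N=0$.

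The coefficient of $N^{2e}$ in $g_\bi$ is $g_\bi^\infty$. So, by Lemma~\ref{lem:H}, the admissible polynomial
\[H-\sum_\bi\big(K_\bi^{(0)}+N^2K_\bi^{(2)}\big)g_\bi\]
has degree at most $2e+1$ in $N$, and it vanishes at $N=0$. As $N$ is coprime to $\ell\gamma$, its quotient by $N$ is admissible and has degree at most $2e$. Lemma~\ref{lem:span} gives rationals $K_\bi^{(1)}$ with
\[H=\sum_\bi\big(K_\bi^{(0)}+NK_\bi^{(1)}+N^2K_\bi^{(2)}\big)g_\bi .\]

Now let $N$ be a large positive integer, divisible by a high power of $m$ and by the denominators of all the $K^{(1)}_\bi$ and $K^{(2)}_\bi$. The coefficients in the last sum are integers, and they are positive because $K_\bi^{(2)}>0$. The roots of $Q$ are close to the simple real roots of $Q^\infty$, so they are real and satisfy Lemma~\ref{lem:limit}(i). By Corollary~\ref{cor:realize}, $H/Q$ is the mass function of a family $\cF$. It belongs to $\Q(z)$, and the support of $\cF$ avoids the $\theta_j$.

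We have $w>0$ and
\[1+C+C_\cF+\frac{\delta w}{z}=\Phi.\]
Every zero of $\Phi$ is $-\lambda(N)$ for one of the functions $\lambda$ in Lemma~\ref{lem:zeros}. These are regular at $0$, so if the power of $m$ dividing $N$ is high enough, then $\lambda(N)\equiv\lambda(0)\equiv\delta\pmod m$.
\end{proof}

\section{Laplacian Perfect State Transfer at Every Even Distance}

We need long paths with rational spectrum to start from. The ones below come from the classical discrete Chebyshev polynomials.

\begin{lem}\label{lem:hahn}
For each $k\geq2$ there is a branch that is a path on $k-1$ vertices, with its top at one end, whose weights and support are integers. All its vertices are visible.
\end{lem}
\begin{proof}
Take the path on $1,\dots,n$, where $n=2k-1$, and give the edge $\{i,i+1\}$ weight $i(n-i)$. Regard vectors as polynomials in $i$ of degree less than $n$. The Laplacian sends $i^j$ to $j(j+1)i^j$ plus terms of lower degree, so its eigenvalues are the integers $j(j+1)$.

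Let $B$ be the branch on $1,\dots,k-1$, attached to the middle vertex $k$. An eigenvector of $L_B$ extends antisymmetrically to an eigenvector of the whole path, so $L_B$ has integer eigenvalues. Since $L_B$ is tridiagonal and irreducible, the basis vector of an end vertex generates the whole space.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\geq2$ be even, and let $\omega$ be a root of unity. There are a tree with positive algebraic edge weights, two leaves $u$ and $v$ at distance $d$ in it, and a time $t>0$ such that
\[U(t)\ee_u=\frac{1+\omega}{2}\,\ee_u+\frac{1-\omega}{2}\,\ee_v .\]
On the path from $u$ to $v$, only the three middle vertices can have degree greater than two.
\end{thm}
\begin{proof}
Write $d=2k$, and choose $m\geq2$ with $\omega^m=1$. We first construct a branch $B$ with $C_B\in\Q(z)$, with support congruent to $1$ modulo $m$, and with a visible vertex $u$ at distance $k-1$ from the top.

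If $k=1$, take a single vertex with stem weight $1$. If $k\geq2$, let $B_0$ be the path of Lemma~\ref{lem:hahn}, and let $u$ be its far end. Apply Theorem~\ref{thm:completion} to $B_0$ with $\delta=1$, obtaining a family $\cF_0$ and a weight $w$. Attach $B_0$ and $\cF_0$ to a new vertex, and let $B$ be the branch with this top and with stem weight $w$. By Lemma~\ref{lem:schur}, we have $C_B\in\Q(z)$, and the support of $B$ consists of the negatives of the zeros of $1+C_{B_0}+C_{\cF_0}+w/z$. These are congruent to $1$ modulo $m$. By \eqref{eq:disjoint} and Lemma~\ref{lem:schur}(ii), the vertex $u$ is visible in $B$.

Now apply Theorem~\ref{thm:completion} to two copies of $B$, with $\delta=0$. The resulting family $\cF$ satisfies the hypotheses of Theorem~\ref{thm:criterion}, which gives the tree and the time.

Up to rational scaling, each weight is rational or is a coordinate of a solution of a system $f_i=\sigma_i(S)$ from Theorem~\ref{thm:trace}, in which $S$ consists of algebraic numbers. Such a system has finitely many solutions, so the weights are algebraic.
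\end{proof}

Taking $\omega=-1$ and $\omega=\ii$, we obtain the following.

\begin{cor}
For every even $d\geq2$, some weighted tree admits Laplacian perfect state transfer between two leaves at distance $d$. Some weighted tree also admits fractional revival between two leaves at distance $d$ with both amplitudes of absolute value $1/\sqrt2$.
\end{cor}

\section{Integer Weights and Odd Distances}

At short distances there are small examples with integer weights. Take the star $K_{1,7}$, and give weight $14$ to the edges at two leaves $u$ and $v$, and weight $9$ to the other five. Then $\ee_u-\ee_v$ is an eigenvector with eigenvalue $14$. Since
\[1+2\xi_{14}+5\xi_9=\frac{(z+12)(z+84)}{(z+9)(z+14)},\]
the vector $\ee_u+\ee_v$ is a sum of eigenvectors with eigenvalues $0$, $12$ and $84$. Hence $U(\pi/2)\ee_u=\ee_v$.

For a second example, join $u$ to $v$ by an edge of weight $10$, and attach three leaves to each of them by edges of weight $3$. Consider the vectors that are constant on each triple of leaves. On the symmetric ones and on the antisymmetric ones, $L$ acts respectively as
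\[\begin{pmatrix}9&-9\\-3&3\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}29&-9\\-3&3\end{pmatrix}.\]
The eigenvalues are $0,12$ and $2,30$, so again $U(\pi/2)\ee_u=\ee_v$.

Our general construction falls short of these examples in two ways. The paths of Theorem~\ref{thm:trace} have irrational weights in general, and only the sum of their mass functions is rational. The construction also needs a middle vertex, where branches can be attached without affecting the evolution of $\ee_u-\ee_v$. We therefore leave the following questions open.

\begin{question}
Do trees with positive integer weights admit Laplacian perfect state transfer at arbitrarily large distances?
\end{question}

\begin{question}
Is there a weighted tree with Laplacian perfect state transfer at an odd distance greater than one?
\end{question}

\begin{thebibliography}{99}

\bibitem{Banchi}
L.~Banchi, G.~Coutinho, C.~Godsil and S.~Severini.
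Pretty good state transfer in qubit chains---the Heisenberg Hamiltonian.
\textit{J. Math. Phys.} 58 (2017), 032202.

\bibitem{Chaiken}
S.~Chaiken.
A combinatorial proof of the all minors matrix tree theorem.
\textit{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{Chan}
A.~Chan, B.~Johnson, M.~Liu, M.~Schmidt, Z.~Yin and H.~Zhan.
Laplacian fractional revival on graphs.
\textit{Electron. J. Combin.} 28(3) (2021), P3.22.

\bibitem{CDEL}
M.~Christandl, N.~Datta, A.~Ekert and A.~J. Landahl.
Perfect state transfer in quantum spin networks.
\textit{Phys. Rev. Lett.} 92 (2004), 187902.

\bibitem{CJS}
G.~Coutinho, E.~Juliano and T.~J. Spier.
No perfect state transfer in trees with more than 3 vertices.
\textit{J. Combin. Theory Ser. B} 168 (2024), 68--85.

\bibitem{CL}
G.~Coutinho and H.~Liu.
No Laplacian perfect state transfer in trees.
\textit{SIAM J. Discrete Math.} 29 (2015), 2179--2188. arXiv:1408.2935.

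\bibitem{Friedland}
S.~Friedland.
On inverse multiplicative eigenvalue problems for matrices.
\textit{Linear Algebra Appl.} 12 (1975), 127--137.

\bibitem{KMPPZ}
S.~Kirkland, D.~McLaren, R.~Pereira, S.~Plosker and X.~Zhang.
Perfect quantum state transfer in weighted paths with potentials (loops) using orthogonal polynomials.
\textit{Linear Multilinear Algebra} 67 (2019), 1043--1061. arXiv:1708.03283.

\bibitem{OH}
A.~Osborne and A.~A. Houck.
Peak state transfer in trees and the cost of distance.
arXiv:2611.21567 (2026).

\bibitem{Salez}
J.~Salez.
Every totally real algebraic integer is a tree eigenvalue.
\textit{J. Combin. Theory Ser. B} 111 (2015), 249--256.

\bibitem{Stanley}
R.~P. Stanley.
Invariants of finite groups and their applications to combinatorics.
\textit{Bull. Amer. Math. Soc. (N.S.)} 1 (1979), 475--511.

\end{thebibliography}

\end{document}
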